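# The Moore–Penrose inverse of a sample covariance matrix with arbitrary spectrum and aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodnar and Parolya found deterministic equivalents for the weighted moments $\operatorname{tr}[\Theta(S^+)^m]$ of the pseudoinverse of a sample covariance matrix. They assume $p/n\to c>1$, a population spectrum bounded above and below, and $4+\varepsilon$ moments. We prove a non-asymptotic version for every population covariance of rank larger than that of the sample, assuming only $2+\varepsilon$ moments. The error is governed by one explicit parameter $\delta$. With four moments the rate is $\delta^{-1/2}$. For Gaussian data this rate is optimal for every covariance, and $\delta\to\infty$ is necessary. For well-conditioned covariances, the equivalents are ratio-consistent as soon as $n\to\infty$ and $p-n\to\infty$, however slowly.

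## 1. Results

### 1.1 Setting

Fix $q>1$ and $K\ge1$. Let $x_1,\dots,x_n\in\mathbb R^p$ be i.i.d. vectors with independent coordinates of mean $0$, variance $1$ and $2q$-th absolute moment at most $K$. Put
$$y_j=y_0+\Sigma^{1/2}x_j,\qquad N=n-1,\qquad S=\frac1N\sum_{j=1}^n(y_j-\bar y)(y_j-\bar y)^\top .$$
The only assumption on the deterministic matrix $\Sigma\succeq0$ is $\operatorname{rank}\Sigma>N\ge1$.

For $t\ge0$ let $v(t)>0$ solve $Ntv+\operatorname{tr}[v\Sigma(I+v\Sigma)^{-1}]=N$. For deterministic $\Theta\succeq0$, define $s_m(\Theta)$ by the Taylor expansion
$$\operatorname{tr}\big[\Theta\, v(t)\Sigma(I+v(t)\Sigma)^{-1}\big]=\sum_{m\ge0}(-t)^m s_m(\Theta).$$
By Faà di Bruno's formula, for $m\ge1$ these are the Bell-polynomial expressions of [BP], with $c_n=p/N$. We set $(S^+)^0=SS^+$ and
$$\Pi=v(0)\Sigma(I+v(0)\Sigma)^{-1},\qquad \delta=\operatorname{tr}[\Pi(I-\Pi)],\qquad \ell=\frac{Nv(0)}{\delta},$$
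$$V(\Theta)=\operatorname{tr}[\Theta\,\Pi(I-\Pi)],\qquad V_*(\Theta)=\min\Big\{V(\Theta),\ \sqrt{\|\Theta\|V(\Theta)},\ \|\Theta\|_F\Big\}.$$
Then $0<\delta<N$ and $s_1(\Theta)=\ell V(\Theta)$.

### 1.2 Previous work

Bodnar and Parolya [BP, Theorem 2.1] show that $\operatorname{tr}[\Theta(S^+)^m]-s_m(\Theta)\to0$ almost surely for suitably normalized $\Theta$. They require $q>2$, $p/n\to c\in(1,\infty)$, and bounded $\|\Sigma\|$ and $\|\Sigma^{-1}\|$. They give no rate. The strongest related results known to me are the following.

* **Bounded covariance.** Anisotropic local laws [KY, FMPW, MM] give nearly optimal rates for comparable dimensions when all moments are finite. Stark and Dörnemann [SD] obtain the resolvent error $O_P(\|\Theta\|_F/\sqrt n)$ with four moments and $p\asymp n$. Their spectral parameter stays away from $0$, which excludes the pseudoinverse.

* **Dimension-free results.** The equivalents in [CM, MS, Ch] allow ill-conditioned $\Sigma$. They assume concentration of Hanson–Wright type, and their errors grow polynomially in a stability parameter. For example, take $\Sigma=I$ and a spectral parameter on the scale of the smallest nonzero eigenvalue. Then the hypothesis of [Ch, Theorem 1] requires $p-n\gtrsim n^{31/32}$.

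* **The projection $SS^+$.** Its expectation is approximated in [DLLM] for sub-Gaussian data, when $\operatorname{tr}\Sigma/\|\Sigma\|$ exceeds $n$ by a constant factor.

* **The smallest singular value.** The rectangular case with $\Sigma=I$ is treated in [RV1, DF]. Letwin and Polavarapu [LP] treat the square case with arbitrary $\Sigma$ and four moments.

### 1.3 New results

Put $b=\min(q,2)$ and $\gamma=(b-1)^2/b$. Thus $\gamma>0$ always, and $\gamma=1/2$ with four moments.

**Theorem 1.** There is $C=C(q,K)$ such that the following hold for all $n,p,\Sigma$ and $\Theta\succeq0$. Let
$$\mathcal R=\sup_{m\ge0}\ (C\ell)^{-m}\,\big|\operatorname{tr}[\Theta(S^+)^m]-s_m(\Theta)\big| .$$

(a) With probability at least $1-C\delta^{-\gamma q}$, we have $\operatorname{rank}S=N$ and $\|S^+\|\le C\ell$.

(b) For $0<\eta\le1$,
$$\mathbb P\big(\mathcal R>\eta V(\Theta)\big)\le C(\eta\delta^{\gamma})^{-q}.$$

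(c) If $q\ge2$, then for all $u>0$,
$$\mathbb P\big(\mathcal R>uV_*(\Theta)/\sqrt\delta\big)\le C/u+C/\delta .$$

**Corollary 2.** Let $\delta\to\infty$ and $V(\Theta)>0$, and fix $m\ge1$. Then
$$\frac{\operatorname{tr}[\Theta(S^+)^m]}{s_m(\Theta)}=1+O_P(\delta^{-\gamma})$$
in each of the following cases:

1. $m=1$, with $\Sigma$ and $\Theta$ arbitrary.
2. $\Theta=I$, with $\Sigma$ and $m$ arbitrary. Here the error is $O_P(1/\delta)$ if $q\ge2$.
3. $\Sigma$ has bounded condition number, with $\Theta$ and $m$ arbitrary. Here $\delta\asymp\min(N,p-N)$.

For arbitrary $\Sigma$, we also have $\|S^+\|\asymp\ell$ with probability tending to one.

**Theorem 3 (sharpness).** Let the data be Gaussian and $\Sigma$ arbitrary. Let $\theta$ be a unit eigenvector of $\Sigma$ with positive eigenvalue, and let $\Theta=\theta\theta^\top$.

(a) There is an absolute constant $C$ such that, for $0<\eta\le1/4$,
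$$\mathbb P\Big(|\theta^\top SS^+\theta-s_0(\Theta)|\le\eta V(\Theta)\ \text{ and }\ \theta^\top S^+\theta\ge\tfrac12s_1(\Theta)\Big)\le C(\eta\sqrt\delta)^{2/5}.$$

(b) If $\delta$ stays bounded, the ratios $\operatorname{tr}S^+/s_1(I)$, $\operatorname{tr}(S^+)^2/s_2(I)$ and $\theta^\top S^+\theta/s_1(\Theta)$ cannot all tend to $1$ in probability.

So the condition $\delta\to\infty$ cannot be weakened, and the rate $\delta^{-1/2}$ in Theorem 1(b) cannot be improved for any $\Sigma$.

**Comparison with [BP].** Under their assumptions, $\delta\asymp n$, $\ell\asymp1$ and $\gamma q>1$. Theorem 1(b) and the Borel–Cantelli lemma give almost sure convergence for $\Theta$ of bounded trace norm. A symmetric $\Theta$ is handled by splitting it into positive and negative parts. Part (c) gives the error $O_P(\|\Theta\|_F/\sqrt n)$, so the rate of [SD] extends to the pseudoinverse.

**When is $\delta$ large?** Let $\lambda_i$ and $\pi_i$ be the eigenvalues of $\Sigma$ and $\Pi$ in decreasing order. If $\lambda_{N-j+1}\le\chi\lambda_{N+j}$, then $\delta\ge j/(4\chi)$. To see this, put $\Delta=\sum_{i\le N}(1-\pi_i)=\sum_{i>N}\pi_i$. If $\pi_N\ge\frac12$, then $\delta\ge\Delta/2\ge j\pi_{N+j}/2\ge j/(4\chi)$. The other case is symmetric. Thus $\delta\to\infty$ for every power-law spectrum and for $\lambda_i=\exp(-i^\beta)$ with $0<\beta<1$, when $p\ge2N\to\infty$.

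I do not claim that the exponent $\gamma$ is optimal when $q<2$, and I do not treat the case of finite variance alone.

**Method.** We add the samples one at a time while removing a deterministic regularizer. This interpolation comes from [CM]. A deterministic path appears in [Ch], and [LP] reveal the columns one at a time for an isotropic projection. The main new point is a cancellation in the process $g_k$ of Section 3, which prevents any loss in $n/\delta$.

For the spectral gaps we use Gaussian smoothing as in [O], the compressible/incompressible dichotomy of [RV1], and the sampling of a block of the inverse from [TV]. Levinson's log-log theorem then carries the estimates to the spectral parameter $0$ without loss of rate.

## 2. Preliminaries

Constants $c,C$ depend only on $q,K$ unless stated otherwise. We write $\|\cdot\|_r$ for Schatten norms and $\|\cdot\|_{L^r}$ for moments. The Hermitian part of a matrix $B$ is $\operatorname{Re}B$.

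Until the end of Section 5.1 we work in the following **uncentered model**. The $x_j$ are as above, except that one coordinate may be identically $1$. We still have $\mathbb Ex_jx_j^\top=I$. We assume $\Sigma\succ0$ and $p>n$, and set
$$X_k=(x_1,\dots,x_k),\quad X=X_n,\quad Y=\Sigma^{1/2}X,\quad W=YY^\top,\quad S=W/n,\quad N=n.$$
Rescaling $\Sigma$, we assume $v(0)=1$. The constant coordinate will be used in Section 5.2 to recover centering.

### 2.1 Probabilistic tools

For martingale differences $d_j$ and $r>1$, the Burkholder and Doob inequalities give
$$\Big\|\max_k\Big|\sum_{j\le k}d_j\Big|\Big\|_{L^r}\le C_r\Big(\sum_j\|d_j\|_{L^r}^{r\wedge2}\Big)^{1/(r\wedge2)}.\tag{1}$$
In particular, if $\zeta_1,\dots,\zeta_s$ are adapted, with conditional means at most $1$ and $L^q$ norms at most $C$, then
$$\mathbb P\Big(\sum_j\zeta_j>2s\Big)\le Cs^{-\gamma q}.\tag{2}$$

For $x=x_1$ and a deterministic complex matrix $H$,
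$$\|x^\top Hx\|_{L^q}\le C\|H\|_1,\qquad \|x^\top Hx-\operatorname{tr}H\|_{L^b}\le C\|H\|_b.\tag{3}$$
The first bound follows from the singular value decomposition and $\|u^\top x\|_{L^{2q}}\le C|u|$, which is a case of (1). For the second, the products of distinct pairs of coordinates are centered and orthonormal. This handles the off-diagonal part. The diagonal part follows from (1) and $\sum_i|H_{ii}|^b\le\|H\|_b^b$.

**Lemma 4.** Let $z=Xu$ for a fixed unit vector $u$. If $B\succeq0$ and $\operatorname{tr}B\ge2\|B\|$, then
$$\mathbb Ee^{-\lambda z^\top Bz}\le e^{-\lambda\operatorname{tr}B/8}\qquad\text{for }0\le\lambda\le c_0/\|B\|.$$
Consequently, for every nonzero $B\succeq0$,
$$\mathbb P\big(x^\top Bx\le\operatorname{tr}B/16\big)\le2e^{-c\operatorname{tr}B/\|B\|}.\tag{4}$$

*Proof.* The coordinates $z_i$ are independent. All but at most one have variance $1$ and bounded $2q$-th moment. Let $z'$ be an independent copy, let $\beta_i\in\{0,1\}$ be independent fair coins, and put
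$$\zeta_i=\beta_i(z_i-z_i')\,1\{|z_i-z_i'|\le C\}.$$
For large $C$, we have $\mathbb E\zeta_i^2\ge\frac12$ for all but at most one $i$. Hence $\mathbb E\zeta^\top B\zeta\ge\operatorname{tr}B/4$.

The characteristic function $\varphi_i$ of $z_i$ satisfies
$$|\varphi_i(a)|\le\tfrac12\big(1+|\varphi_i(a)|^2\big)\le\mathbb E\cos(a\zeta_i).$$
For a standard Gaussian vector $g$, we have $e^{-\lambda z^\top Bz}=\mathbb E_g\exp(i\sqrt{2\lambda}\,z^\top B^{1/2}g)$. It follows that $\mathbb Ee^{-\lambda z^\top Bz}\le\mathbb Ee^{-\lambda\zeta^\top B\zeta}$.

The $\zeta_i$ are independent, centered and bounded. The Hanson–Wright inequality [RV2], in its Laplace transform form, therefore bounds the last expectation by
$$\exp\big(-\lambda\mathbb E\zeta^\top B\zeta+C\lambda^2\|B\|_F^2\big)\qquad\text{for }0\le\lambda\le c/\|B\|.$$
Now use $\|B\|_F^2\le\|B\|\operatorname{tr}B$. Markov's inequality gives (4), which is trivial when $\operatorname{tr}B<2\|B\|$. ∎

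**Lemma 5.** Let $M\succeq0$ be a random matrix with $\mathbb Ee^{-u^\top Mu}\le e^{-L\min(1,|u|^2)}$ for all $u$, where $L>0$. Fix $\Gamma\succ0$ and a finite set $\mathcal N$ of vectors. With probability at least $1-e^{-L/4}$, for all unit $u$ and all $z\in\mathcal N$,
$$u^\top Mu\ge L/4-\operatorname{tr}(\Gamma M)-\log|\mathcal N|-\tfrac12(u-z)^\top\Gamma^{-1}(u-z).$$

*Proof.* Let $\psi(w)=L\min(1,|w|^2)-w^\top Mw$, and let $\mathsf G_z$ be the Gaussian law with mean $z$ and covariance $\Gamma$. By Markov's inequality, with the stated probability,
$$\sum_{z\in\mathcal N}\int e^\psi d\mathsf G_z\le|\mathcal N|e^{L/4}.$$
Jensen's inequality gives
$$\int\psi\,d\mathsf G_u\le\log\int e^\psi d\mathsf G_z+\tfrac12(u-z)^\top\Gamma^{-1}(u-z).$$
Since $\mathsf G_u(|w|\ge1)\ge\frac12$, the left side is at least $L/2-u^\top Mu-\operatorname{tr}(\Gamma M)$. ∎

**Lemma 6.** Let $B\succeq0$, let $2\le r\le\operatorname{tr}B/\|B\|$, and let $\mathcal N\subset\mathbb R^j$ be finite. With probability at least $1-e^{-cr}-Cj^{-\gamma q}$,
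$$u^\top X_j^\top BX_ju\ge\operatorname{tr}B/64$$
for every unit $u$ satisfying $\log|\mathcal N|+j\operatorname{dist}(u,\mathcal N)^2\le c_1r$.

*Proof.* By Lemma 4, Lemma 5 applies to $M=(c_0r/\operatorname{tr}B)X_j^\top BX_j$ with $L=c_0r/8$. Take $\Gamma=I/(256j)$. By (2), $\operatorname{tr}(\Gamma M)\le L/16$ outside an event of probability $Cj^{-\gamma q}$. For small $c_1$ we obtain $u^\top Mu\ge L/8$. ∎

### 2.2 The deterministic equation

Put $\nu(t)=v(t/n)$ and
$$\bar P(t)=(I+\nu(t)\Sigma)^{-1},\qquad P(t)=t(W+t)^{-1},\qquad F(t)=\operatorname{tr}\big[\Theta(P(t)-\bar P(t))\big].$$
Near $t=0$,
$$F(t)=-\sum_{m\ge0}(-t/n)^m\big(\operatorname{tr}[\Theta(S^+)^m]-s_m(\Theta)\big).\tag{5}$$

Write $\nu=1/(1+y)$ and $\alpha_i=\pi_i(1-\pi_i)/\delta$, so that $\sum_i\alpha_i=1$. The equation for $\nu$ reads $t\nu=\operatorname{tr}(\bar P(t)-\bar P(0))$. Direct computation gives
$$\bar P(t)-\bar P(0)=y\,\Pi(I-\Pi)\big(I+y(I-\Pi)\big)^{-1},\qquad \frac t\delta=y\sum_i\alpha_i\frac{1+y}{1+(1-\pi_i)y}.\tag{6}$$

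**Lemma 7.** The function $\nu$ is holomorphic on $|t|<\delta/6$. On this disc,
$$|\nu-1|\le\tfrac13,\qquad |\nu|\ge\tfrac45,\qquad |\operatorname{tr}[\Theta(\bar P(t)-\bar P(0))]|\le V(\Theta).$$
If $t\notin(-\infty,0]$, then $-\arg\nu$ lies between $0$ and $\arg t$.

*Proof.* For $|y|\le\frac14$, the sum in (6) is within $\frac13$ of $1$. By Rouché's theorem, the second equation in (6) has exactly one root in $|y|<\frac14$, counted with multiplicity. This gives holomorphy and the bounds.

If $\operatorname{Im}y>0$, each fraction in the sum has argument in $[0,\arg(1+y)]$. Also $\arg y+\arg(1+y)<\pi$, because $\operatorname{Im}(y+y^2)>0$. Hence $0<\arg(1+y)\le\arg y\le\arg t<\pi$. The case $\operatorname{Im}y<0$ is conjugate, and real $y$ gives $\nu>0$. ∎

## 3. The interpolation

Assume $\delta\ge1$ and fix $\kappa\in(0,1]$. Let $s$ be an integer with $\kappa\delta\le s\le\delta$, and put $k_0=n-s$. Let
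$$t=|t|e^{i\phi},\qquad 0<|t|\le\delta/8,\qquad|\phi|<\pi,\qquad\omega=e^{i\phi/2},\qquad\epsilon=\cos(\phi/2).$$
In this section constants may depend on $\kappa$. The symbol $\Lambda$ denotes a quantity $C\epsilon^{-C}$, where $C$ may increase from line to line.

With $\nu=\nu(t)$ and $h=\nu/n$, define for $0\le k\le n$
$$\mu_k=(n-k)h,\qquad D_k=\big(\Sigma^{-1}+\mu_k+X_kX_k^\top/t\big)^{-1},$$
$$P_k=\Sigma^{-1/2}D_k\Sigma^{-1/2},\qquad T_k=t+\operatorname{tr}D_k .$$
Then $P_0=\bar P(t)$, $P_n=P(t)$ and $T_0=1/h$. Put
$$e_k=|T_k/T_0-1|,\qquad R_k=n-k+\delta,\qquad \mathcal E=\big\{\Sigma^{-1}+X_{k_0}X_{k_0}^\top/|t|\succeq(\kappa\delta/n)I\big\}.$$

**Proposition 8.** There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le e^\Lambda\delta^{-\gamma q}$ on which $e_{k_0}\le\frac14$, and
$$\|1_{\mathcal G\cap\mathcal E}F(t)\|_{L^q}\le e^\Lambda V(\Theta)\delta^{-\gamma}.$$
If $q\ge2$, then also $\|1_{\mathcal G\cap\mathcal E}F(t)\|_{L^2}\le e^\Lambda V_*(\Theta)\delta^{-1/2}$.

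The proof takes up the rest of this section.

### Step 1: sector bounds

Let $D=(\Sigma^{-1}+\mu+X_kX_k^\top/t)^{-1}$ with $\mu\in\nu\cdot[0,\infty)$. Let $D^\circ$ be the same matrix with $\mu,t$ replaced by $|\mu|,|t|$.

By Lemma 7, each of $\omega$, $\omega\mu$ and $\omega/t$ has real part at least $\epsilon$ times its modulus. Hence $B=(D^\circ)^{1/2}\omega D^{-1}(D^\circ)^{1/2}$ satisfies $\operatorname{Re}B\succeq\epsilon I$. Cauchy–Schwarz gives $\|B\|\le1$. Therefore $D$ exists, and
$$\bar\omega D=(D^\circ)^{1/2}B^{-1}(D^\circ)^{1/2},\qquad\|B^{-1}\|\le1/\epsilon,\qquad\operatorname{Re}B^{-1}\succeq\epsilon I.$$
For real $x$ this gives
$$\begin{gathered}
\|D\|\le\|D^\circ\|/\epsilon,\qquad \|D\|_1\le\operatorname{tr}D^\circ/\epsilon,\qquad \|D\Sigma^{-1/2}\|^2\le\|D^\circ\|/\epsilon^2,\\
|Dx|^2\le\epsilon^{-2}\|D^\circ\|\,x^\top D^\circ x,\qquad |t+x^\top Dx|\ge\epsilon(|t|+x^\top D^\circ x),\\
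\epsilon(|t|+\operatorname{tr}D^\circ)\le|t+\operatorname{tr}D|\le\epsilon^{-1}(|t|+\operatorname{tr}D^\circ).
\end{gathered}\tag{7}$$

For real $A\succeq0$, put
$$f_k(A)=\operatorname{tr}(AP_k),\qquad U_k(A)=\|D_k\Sigma^{-1/2}A^{1/2}\|_F^2=\operatorname{tr}(AP_k^*\Sigma P_k).$$
Write $P_k=(I+M)^{-1}$. Then $\operatorname{Re}(\omega M)\succeq\epsilon|\mu_k|\Sigma$, and
$$P_k^*=P_k^*(I+M)P_k,\qquad I-P_k=P_k^*(M+M^*M)P_k.$$
Multiply by $\omega A$ and take the real part of the trace. This yields
$$\epsilon|\mu_k|\,U_k(A)\le\min\big\{|f_k(A)|,\ |\operatorname{tr}A-f_k(A)|\big\}.\tag{8}$$

Similarly, let $\Phi=I_k-X_k^\top D_kX_k/t$. Since $X_k\Phi=(\Sigma^{-1}+\mu_k)D_kX_k$,
$$\Phi^*=\Phi^*\Phi+t^{-1}(D_kX_k)^*(\Sigma^{-1}+\bar\mu_k)D_kX_k.$$
Multiply by $\omega$, use $\omega/t=\bar\omega/|t|$, and take the real part of the trace. We get
$$\epsilon|\mu_k|\,|t|^{-1}\|D_kX_k\|_F^2\le|\operatorname{tr}\Phi|.\tag{9}$$

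Finally, define
$$g_k=n-k-\mu_kT_k=(n-k)(1-T_k/T_0).$$
We have $\operatorname{tr}\Phi=k-\operatorname{tr}(I-P_k)+\mu_k\operatorname{tr}D_k$ and $\operatorname{tr}(I-P_0)=n-t\nu$. Hence
$$\operatorname{tr}\Phi=t(\nu-\mu_k)-g_k+f_k(I)-f_0(I).\tag{10}$$

### Step 2: one-step identities

At step $k$, which leads from time $k$ to time $k+1$, write
$$x=x_{k+1},\quad \tilde D=(D_k^{-1}-h)^{-1},\quad \tilde T=t+\operatorname{tr}\tilde D,\quad d=t+x^\top\tilde Dx,\quad \xi=d/\tilde T-1.$$
The matrices $D_k$ and $\tilde D$ are complex symmetric and commute. They satisfy
$$D_k=(I-hD_k)\tilde D,\qquad \tilde D=(I+h\tilde D)D_k,\qquad D_{k+1}=\tilde D-\tilde Dxx^\top\tilde D/d.\tag{11}$$
Each of the processes $z=f(A)$, $z=T$ and $z=g$ obeys
$$z_{k+1}-z_k=h(a+\operatorname{tr}H)-h^2\operatorname{tr}(HD_k)-\frac{a+x^\top Hx}{d},\tag{12}$$
with the following values of $a$ and $H$.

| $z$ | $a$ | $H$ |
|---|---|---|
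| $f(A)$ | $0$ | $\tilde D\Sigma^{-1/2}A\Sigma^{-1/2}\tilde D$ |
| $T$ | $0$ | $\tilde D^2$ |
| $g$ | $t$ | $\tilde D-\mu_{k+1}\tilde D^2=\tilde D(\Sigma^{-1}+X_kX_k^\top/t)\tilde D$ |

The first two rows follow directly from (11). The third follows from the identities
$$\mu_{k+1}T_{k+1}+1=\mu_{k+1}\tilde T+\frac{t+x^\top Hx}{d},\qquad \mu_kD_k-\mu_{k+1}\tilde D=h(I-hD_k)H.$$

### Step 3: a stopping time

Call step $k$ *good* if $|1+\xi|\ge\epsilon^2/16$, and *bad* otherwise. With $w=\tilde D\Sigma^{-1/2}\Theta^{1/2}$ and the convention $0/0=0$, put
$$\zeta_k=1+\frac{|w^\top x|^2}{\|w\|_F^2}+\frac{|w^*\tilde Dx|^2}{\|w^*\tilde D\|_F^2}.$$
Its conditional mean is at most $3$, and its $L^q$ norm is bounded by (3).

Let $E_+$ and $E_-$ be the spectral projections of $\Sigma$ on $[1,\infty)$ and $(0,1)$. Put $\Theta_\pm=E_\pm\Theta E_\pm$ and $\mathcal A=\{\Theta_+,\Theta_-,E_+,E_-\}$.

Let $\tau$ be the first time $k$ at which one of the following conditions fails, with $\tau=n$ if none fails.

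1. $e_k\le\frac14$, and all steps $j<k$ are good.
2. If $k\le k_0$: $|g_k|\le\delta$, and $|f_k(A)-f_0(A)|\le V(A)$ for all $A\in\mathcal A$.
3. If $k\ge k_0$: $\mathcal E$ holds, and $\sum_{k_0\le j<k}\zeta_j\le6s$.

This is a stopping time for the filtration generated by the $x_j$.

Let $k<\tau$. Then $\|\tilde D^\circ\|\le Cn/R_k$. For $k<k_0$ this follows from $|\mu_{k+1}|\ge cR_k/n$, and for $k\ge k_0$ it follows from $\mathcal E$. Hence $D_k^\circ\preceq\tilde D^\circ=(I+|h|\tilde D^\circ)D_k^\circ\preceq CD_k^\circ$.

Condition 1 and $|t|\le n/8$ give $|T_k|\le2n$ and $|\operatorname{tr}D_k|\ge n/4$. So (7) yields
$$\frac n\Lambda\le\operatorname{tr}\tilde D^\circ\le\Lambda n,\qquad|\tilde T|\ge\frac n\Lambda,\qquad\|\tilde D\|_1\le\Lambda n,\qquad\|\tilde D\|+\|D_k\|\le\frac{\Lambda n}{R_k}.\tag{13}$$

By (7), step $k$ is good whenever $x^\top\tilde D^\circ x\ge\operatorname{tr}\tilde D^\circ/16$. Thus (4) gives
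$$\mathbb P(\text{some step }k<\tau\text{ is bad})\le\sum_{k<n}2e^{-R_k/\Lambda}\le\Lambda\delta^{-\gamma q}.\tag{14}$$

### Step 4: the size of $H$

We claim that, for $k<\tau$,
$$|a|+\|H\|_1\le\Lambda\sigma\,n/R_k,\tag{15}$$
with the following sizes $\sigma$. Each process is considered only for the steps listed.

| $z$ | $\sigma$ | steps |
|---|---|---|
| $T$ | $n$ | $k<n$ |
| $f(A)$, $A\in\mathcal A$ | $V(A)$ | $k<k_0$ |
| $g$ | $\delta$ | $k<k_0$ |
| $f(\Theta)$ | $e^\Lambda V(\Theta)$ | $k<n$ |

For $T$ the claim follows from (13). For $f(A)$, equations (11) and (13) give $\|H\|_1\le\Lambda U_k(A)$, so it suffices to bound $U_k(A)$.

*Times $k\le k_0$.* Since $|\nu-1|\le\frac13$, we have $|f_0(A)|\le CV(A)$ for $A=\Theta_+,E_+$. Likewise $|\operatorname{tr}A-f_0(A)|\le CV(A)$ for $A=\Theta_-,E_-$. Condition 2 and (8) now give
$$U_k(A)\le\Lambda V(A)\,n/R_k\qquad(k\le k_0,\ k<\tau)\tag{16}$$
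for $A\in\mathcal A$. The bound extends to $A=I=E_++E_-$. It also extends to $A=\Theta$, because $\Theta\preceq2(\Theta_++\Theta_-)$ and $V(\Theta_+)+V(\Theta_-)=V(\Theta)$.

For $g$, equation (10) and condition 2 give $|\operatorname{tr}\Phi|\le3\delta$. By (9), (11) and (16),
$$\|H\|_1\le\Lambda\big(U_k(I)+|t|^{-1}\|D_kX_k\|_F^2\big)\le\Lambda\delta n/R_k.$$
Also $|a|=|t|\le\delta n/R_k$.

*Times $k\ge k_0$.* By (11),
$$U_{k+1}(\Theta)=\Big\|w-\frac{\tilde Dxx^\top w}{d}\Big\|_F^2\le\|w\|_F^2+\frac{2|w^*\tilde Dx|\,|w^\top x|}{|d|}+\frac{|\tilde Dx|^2|w^\top x|^2}{|d|^2}.$$
At a good step $k<\tau$, equations (7), (11) and (13) give
$$|d|\ge n/\Lambda,\qquad|\tilde Dx|^2\le\Lambda(n/\delta)|d|,\qquad\|w\|_F^2\le(1+\Lambda/\delta)^2U_k(\Theta).$$
Therefore $U_{k+1}(\Theta)\le e^{\Lambda\zeta_k/\delta}U_k(\Theta)$. By conditions 1 and 3 and by (16), $U_k(\Theta)\le e^\Lambda V(\Theta)n/\delta$ for $k_0\le k<\tau$. Since $R_k\le2\delta$ in this range, (15) is proved.

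### Step 5: drift and noise

Rewrite (12) as
$$z_{k+1}-z_k=\Big[(a+\operatorname{tr}H)\big(h-\tilde T^{-1}\big)-h^2\operatorname{tr}(HD_k)\Big]+\frac{\Xi}{1+\xi},$$
where
$$\Xi=\frac{(a+\operatorname{tr}H)\xi-(x^\top Hx-\operatorname{tr}H)}{\tilde T}.$$
Let $k<\tau$. Since $|\tilde T-T_k|=|h\operatorname{tr}(\tilde DD_k)|\le\Lambda n/R_k$, the bracket has modulus at most
$$\Lambda\sigma\big(e_k/R_k+1/R_k^2\big).\tag{17}$$

Condition on $x_1,\dots,x_k$. The variable $\Xi$ is centered. By (3), (13) and (15),
$$\|\xi\|_{L^q}\le\Lambda,\qquad\|\xi\|_{L^b}\le\Lambda R_k^{-(1-1/b)},\qquad\|\Xi\|_{L^q}\le\Lambda\sigma/R_k.$$
Put $\Psi_k=1_{\rm good}\,\Xi/(1+\xi)$ for $k<\tau$, and $\Psi_k=0$ otherwise. A bad step has $|\xi|\ge\frac12$. Hence
$$|\Psi_k|\le\Lambda|\Xi|,\qquad|\Psi_k-\Xi|\le\Lambda|\Xi|\min(1,|\xi|).$$
The exponent conjugate to $b$ is at least $b$. So Hölder's inequality bounds the conditional mean of $\Psi_k$ in modulus by
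$$\Lambda\|\Xi\|_{L^b}\|\xi\|_{L^b}^{b-1}\le\Lambda\|\Xi\|_{L^b}R_k^{-\gamma}.\tag{18}$$

Let $\mathcal M(z)$ be the largest modulus of a partial sum of the $\Psi_k$, over the steps for which $z$ is considered. For $r>1$ we have $\sum_{k<n}R_k^{-r}\le\delta^{1-r}/(r-1)$. Thus (1) and (18) give
$$\|\mathcal M(z)\|_{L^q}\le\Lambda\sigma\big(\delta^{-(1-1/b)}+\delta^{-\gamma}\big)\le\Lambda\sigma\delta^{-\gamma}.\tag{19}$$

### Step 6: closing the estimate

Suppose all steps $k<\tau$ are good. By (17), for times $j\le k\le\tau$ in the range of $z$,
$$|z_k-z_j|\le2\mathcal M(z)+\Lambda\sigma\Big(\frac1\delta+\sum_{j\le i<k}\frac{e_i}{R_i}\Big).\tag{20}$$
Put $Z=1/\delta+\mathcal M(g)/\delta+\mathcal M(T)/n$.

For $i\le k_0$ we have $e_i=|g_i|/(n-i)\le C|g_i|/R_i$, and $g_0=0$. So (20) gives
$$|g_k|\le\Lambda\delta Z+\Lambda\sum_{i<k}\delta R_i^{-2}|g_i|\qquad(k\le\tau\wedge k_0).$$
Since $\sum_i\delta R_i^{-2}\le1$, the discrete Gronwall inequality yields $|g_k|\le e^\Lambda\delta Z$.

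Next apply (20) to $T$ with $j=k_0$. Since $\sum_{i\ge k_0}1/R_i\le1$, Gronwall's inequality yields $e_k\le e^\Lambda Z$ for $k_0\le k\le\tau$. Combining the two ranges and substituting in (20), we obtain for $k\le\tau$
$$e_k\le e^\Lambda Z\delta/R_k,\qquad|z_k-z_0|\le2\mathcal M(z)+e^\Lambda\sigma Z.\tag{21}$$

With $\Lambda$ as in (21), let $\mathcal G$ be the event that all steps $k<\tau$ are good and that
$$\sum_{k_0\le j<n}\zeta_j\le6s,\qquad e^\Lambda Z\le\tfrac14,\qquad \mathcal M(f(A))\le\tfrac14V(A)\quad(A\in\mathcal A).$$
By (2), (14) and (19), $\mathbb P(\mathcal G^c)\le e^\Lambda\delta^{-\gamma q}$ for a larger $\Lambda$.

On $\mathcal G$, the bounds (21) show that conditions 1–3 hold at time $\tau$, with the possible exception of $\mathcal E$. Hence $\tau\ge k_0$ and $e_{k_0}\le\frac14$ on $\mathcal G$, and $\tau=n$ on $\mathcal G\cap\mathcal E$. Since $F(t)=f_n(\Theta)-f_0(\Theta)$, the $L^q$ bound follows from (19) and (21).

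### Step 7: four moments

Let $q\ge2$. By (7) and (13), $\|H\|$ is at most $\Lambda n/R_k$ times $n/\delta$, $1$ and $\|\Theta\|$ for $z=T$, $g$ and $f(\Theta)$ respectively. For $f(\Theta)$ we also have $\|H\|_F\le\Lambda\|\Theta\|_Fn/R_k$.

Combine these bounds with (15), $\|H\|_F^2\le\|H\|\|H\|_1$ and $\|H\|_F\le\|H\|_1$. We get $\|H\|_F\le\Lambda\sigma'n/R_k$, where
$$\sigma'=\sigma/\sqrt\delta\ \text{ for }T\text{ and }g,\qquad\sigma'=e^\Lambda V_*(\Theta)\ \text{ for }f(\Theta).$$
The inequalities $V(\Theta)\le\|\Theta\|\delta$ and $V(\Theta)\le\|\Theta\|_F\sqrt\delta$ imply
$$V(\Theta)\le\sqrt\delta\,V_*(\Theta).\tag{22}$$
By (3), conditionally,
$$\|\Xi\|_{L^2}\le\Lambda(\sigma R_k^{-1/2}+\sigma')/R_k\le\Lambda\sigma'/R_k.$$
Now (1) and (18) give $\|\mathcal M(z)\|_{L^2}\le\Lambda\sigma'/\sqrt\delta$. In particular $\|Z\|_{L^2}\le\Lambda/\delta$. The $L^2$ bound follows from (21) and (22). ∎

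## 4. Two spectral gaps

From now on $\delta$ exceeds a large constant, since otherwise Theorem 1 is trivial. An event is *likely* if it fails with probability at most $C\delta^{-\gamma q}$.

**Lemma 9.** Fix $\kappa\in(0,\frac12]$. Let $k\le n$ and $s$ be positive integers with $\kappa\delta\le s\le\delta/2$ and $|k+s-n|\le\delta/2$. Let $0<\rho\le\delta/32$. There is a deterministic $\mu\in[s/(4n),\,4s/n]$ such that
$$A=\big(\Sigma^{-1}+\mu+X_kX_k^\top/\rho\big)^{-1}$$
satisfies $n/8\le\operatorname{tr}A\le5n$ with probability at least $1-C_\kappa\delta^{-\gamma q}$.

*Proof.* The function $a\mapsto\operatorname{tr}[a\Sigma(I+a\Sigma)^{-1}]$ is at most $n-\delta/2$ at $a=\frac12$ and at least $n+\delta/2$ at $a=2$. So it equals $n'=k+s$ for some $a\in[\frac12,2]$.

The model with covariance $a\Sigma$ and $n'$ samples has $v(0)=1$, and its parameter $\delta'$ lies in $[\delta/2,2\delta]$. Apply Proposition 8 to this model with $t=a\rho$ and with $\kappa/2$ in place of $\kappa$. Then $k_0=k$, $\nu\in[\frac45,1]$, and $D_k=aA$ with $\mu=a\nu s/n'$. The bound $e_k\le\frac14$ gives
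$$\tfrac58n'\le a\operatorname{tr}A\le\tfrac{25}{16}n'.$$
The claims follow because $n/2\le n'\le3n/2$. ∎

**Proposition 10.** Let $s=\lfloor\delta/8\rfloor$. The following events are likely:
$$\text{(a)}\quad\Sigma^{-1}+\frac{32}{\delta}X_{n-s}X_{n-s}^\top\succeq\frac{c\delta}{n}I,\qquad\qquad\text{(b)}\quad X^\top\Sigma X\succeq c\delta I.$$

*Proof of (a).* Apply Lemma 9 with $k=n-2s$, $\rho=\delta/32$, and $\lceil\kappa\delta\rceil$ in place of $s$. The constant $\kappa$ is chosen below. Condition on $X_k$ with $\operatorname{tr}A\le5n$, and let $M=\sum_{k<j\le k+s}x_jx_j^\top$.

For unit $u$, the variable $(u^\top x)^2$ has mean $1$ and bounded $L^q$ norm. Hence $\mathbb E\min\{(u^\top x)^2,C\}\ge\frac12$, and so $\mathbb Ee^{-\lambda(u^\top x)^2}\le e^{-c_2\lambda}$ for $0\le\lambda\le1$.

Apply Lemma 5 with $L=c_2s$, $\mathcal N=\{0\}$ and $\Gamma=c_2A/(32\operatorname{tr}A)$. By (2), it is likely that $\operatorname{tr}(\Gamma M)\le L/16$. We obtain $M+CnA^{-1}\succeq(c_2s/8)I$. Since $\rho\le n$,
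$$A^{-1}+M/\rho\succeq(c_3\delta/n)I,$$
with $c_3$ independent of $\kappa$. Take $\kappa=c_3/16$ and subtract $\mu I$, using $\mu\le8\kappa\delta/n$.

*Proof of (b).* Let $G=X^\top\Sigma X$. For a small constant $\beta$, call a unit vector $u\in\mathbb R^n$ *spread* if at least $\beta n$ of its coordinates exceed $\beta/\sqrt n$ in modulus.

Every other unit vector lies within $\beta$ of a $\lceil\beta n\rceil$-sparse vector of the unit ball. All such vectors therefore lie within $2\beta$ of a fixed set $\mathcal N$ with
$$|\mathcal N|\le\binom{n}{\lceil\beta n\rceil}(3/\beta)^{\lceil\beta n\rceil}.$$
Fix $\beta$ so small that $\log|\mathcal N|+4\beta^2n\le c_1n$. Apply Lemma 6 with $B=\Pi\preceq\Sigma$ and $j=r=n$. It is likely that $u^\top Gu\ge n/64$ for every unit $u$ that is not spread.

Let $u$ be a unit eigenvector for $\lambda_{\min}(G)$, chosen measurably. It remains to treat the case where $u$ is spread. Put $j=\lfloor c_1s/32\rfloor$ and $\rho=\beta^3j/2048$. Let $J\subset\{1,\dots,n\}$ be a uniform random set of size $j$, independent of $X$. By Hoeffding's inequality for sampling without replacement,
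$$|u_J|^2\ge\beta^3j/(2n)$$
outside an event of conditional probability $e^{-cj}$.

Let $A$ be the matrix of Lemma 9 built from the $k=n-j$ columns outside $J$. It is likely that $\operatorname{tr}A\ge n/8$, and then $\operatorname{tr}A/\|A\|\ge\mu\operatorname{tr}A\ge s/32$. Conditionally on $J$ and those columns, apply Lemma 6 with $r=s/32$ and $\mathcal N=\{0\}$. It is likely that $X_J^\top AX_J\succeq(n/512)I$.

By the Schur complement and Woodbury formulas,
$$\frac{u_Ju_J^\top}{\lambda_{\min}(G)+\rho}\preceq\big[(G+\rho)^{-1}\big]_{JJ}=\Big(\rho+X_J^\top\big(\Sigma^{-1}+X_{J^c}X_{J^c}^\top/\rho\big)^{-1}X_J\Big)^{-1}\preceq\frac{512}{n}I.$$
Thus $\lambda_{\min}(G)+\rho\ge2\rho$, and $\rho\ge c\delta$. ∎

## 5. Proof of Theorem 1

### 5.1 The uncentered model

We use the following classical result; see [Le] or [Ko, Section VII.D.7].

**Levinson's theorem.** Let $M:(0,1)\to[e,\infty)$ be decreasing, with $\int_0^1\log\log M(y)\,dy<\infty$. Consider the functions $f$ holomorphic on the square $|x|,|y|<1$ that satisfy $|f(x+iy)|\le M(|y|)$ for $y\ne0$. These functions are uniformly bounded on each compact subset of the square.

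Write $V=V(\Theta)$ and $V_*=V_*(\Theta)$. Choose $\rho=c\delta\le\delta/64$ so that Proposition 10(b) gives $X^\top\Sigma X\succeq2\rho I$. This proves part (a) in the uncentered model.

Let $\mathcal Q$ be the square $|\operatorname{Re}t|,|\operatorname{Im}t|\le\rho$. Take $s=\lfloor\delta/8\rfloor$ and a small fixed $\kappa$. Then Proposition 10(a) implies the event $\mathcal E$ for all nonzero $t\in\mathcal Q$.

Let $\Omega$ be the event that both conclusions of Proposition 10 hold and that $|F(\rho)|,|F(\rho/2)|\le V$. By Propositions 8 and 10, $\Omega$ is likely.

On $\Omega$, the function $F$ is holomorphic near $\mathcal Q$. For $t\in\mathcal Q\setminus\{0\}$ and $\lambda\in\{0\}\cup[2\rho,\infty)$,
$$\Big|\frac t{t+\lambda}-\frac\rho{\rho+\lambda}\Big|\le C\Big(\frac\rho{\rho+\lambda}-\frac{\rho/2}{\rho/2+\lambda}\Big).$$
By the spectral theorem and Lemma 7,
$$|\operatorname{tr}[\Theta(P(t)-P(\rho))]|\le C\operatorname{tr}[\Theta(P(\rho)-P(\rho/2))]\le CV.$$
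So $|F|\le CV$ throughout $\mathcal Q$ on $\Omega$.

Use this bound on $\mathcal G^c$, and use Proposition 8 on $\mathcal G$. For non-real $t\in\mathcal Q$ we have $\epsilon\ge|\operatorname{Im}t|/(4\rho)$. Thus, with $m(t)=\exp\{C(\rho/|\operatorname{Im}t|)^C\}$,
$$\|1_\Omega F(t)\|_{L^q}\le m(t)V\delta^{-\gamma}.$$
If $q\ge2$, then $\delta^{-\gamma q}\le1/\delta$, and (22) also gives
$$\mathbb E\,1_\Omega|F(t)|\le m(t)V_*\delta^{-1/2}.$$

Define $\mathcal I=1_\Omega\,\rho^{-2}\int_{\mathcal Q}|F(t)|\,m(t)^{-1}$, where the integral is with respect to area. By Minkowski's inequality,
$$\|\mathcal I\|_{L^q}\le4V\delta^{-\gamma},\qquad\text{and}\qquad\mathbb E\,\mathcal I\le4V_*\delta^{-1/2}\ \text{ if }q\ge2.$$

Let $t\in\frac12\mathcal Q$ be non-real. On $\Omega$, the mean value inequality on the disc of radius $|\operatorname{Im}t|/2$ about $t$ gives
$$|F(t)|\le\mathcal I\exp\{C'(\rho/|\operatorname{Im}t|)^{C'}\}.$$
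Apply Levinson's theorem to $z\mapsto F(\rho z/2)/\mathcal I$; if $\mathcal I=0$, then $F$ vanishes. We obtain
$$\sup_{|t|\le\rho/4}|F(t)|\le C\mathcal I\qquad\text{on }\Omega.$$

Now apply Markov's inequality and undo the normalization $v(0)=1$. This proves the following statement.

> $(*)$ Outside an event of the probability stated in Theorem 1(b), $F$ is holomorphic on $|t|<c\delta/v(0)$ and bounded there by $\eta V$. If $q\ge2$, the same holds with the probability stated in Theorem 1(c) and the bound $uV_*/\sqrt\delta$.

Cauchy's estimates and (5) turn $(*)$ into parts (b) and (c).

### 5.2 Centering and singular covariance

Return to the setting of Section 1.1. For positive integers $L$, apply Section 5.1 to
$$\tilde x_j=(1,x_j),\qquad\tilde\Sigma_L=\operatorname{diag}(L,\ \Sigma+I/L),\qquad\tilde\Theta=\operatorname{diag}(0,\Theta).$$
Put $Y_L=(\Sigma+I/L)^{1/2}X$. For $t>0$, the lower right $p\times p$ block of $P(t)$ in this model is
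$$\Big(I+t^{-1}Y_L\Big(I-\frac{L}{t+Ln}\mathbf 1\mathbf 1^\top\Big)Y_L^\top\Big)^{-1}.$$
As $L\to\infty$, it tends to $t(NS+t)^{-1}$.

In the equation for $\nu(t)$, the new coordinate contributes $\nu L/(1+\nu L)\to1$. By monotonicity, for $t\ge0$ the solution converges to the solution of
$$t\nu+\operatorname{tr}[\nu\Sigma(I+\nu\Sigma)^{-1}]=n-1,$$
which is $v(t/N)$. Hence $v(0)$, $\delta$, $V$ and $V_*$ converge to their values in Section 1.1.

The upper limit of a sequence of events has probability at least the upper limit of their probabilities. So, with the required probability, the conclusion of $(*)$ holds for infinitely many $L$. By Montel's theorem it then holds for the limit function
$$\operatorname{tr}\big[\Theta\big(t(NS+t)^{-1}-(I+v(t/N)\Sigma)^{-1}\big)\big].$$
Cauchy's estimates give (b) and (c).

In the same way, the lower bound on the Gram matrix $L\mathbf 1\mathbf 1^\top+Y_L^\top Y_L$ gives $|\Sigma^{1/2}Xu|^2\ge c\delta/v(0)$ for all unit $u\perp\mathbf 1$. This is (a). ∎

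## 6. Ratio consistency and sharpness

Normalize $v(0)=1$ throughout this section.

### Proof of Corollary 2

The identities (6) also hold for singular $\Sigma$, with $N$ in place of $n$. Substitute $t=-\delta z$ and $y=-u$ to get
$$u=z+\sum_i\frac{\alpha_i\pi_iu^2}{1-(1-\pi_i)u},\qquad \sum_{m\ge1}\frac{s_m(\Theta)}{\ell^m}z^m=\operatorname{tr}\Big[\Theta\,\Pi(I-\Pi)\,u\big(I-(I-\Pi)u\big)^{-1}\Big].$$
Put $\bar\pi=\sum_i\alpha_i\pi_i$. By induction, the Taylor coefficients of $u(z)$ are nonnegative and dominate those of $z/(1-\bar\pi z)$. Therefore
$$s_m(\Theta)\ge\ell^m\operatorname{tr}\big[\Theta\,\Pi(I-\Pi)(I-\Pi+\bar\pi I)^{m-1}\big],\tag{23}$$
with equality for $m=1,2$.

In case 1, $s_1(\Theta)=\ell V(\Theta)$.

In case 2, Jensen's inequality with weights $\alpha_i$ gives $s_m(I)\ge\ell^m\delta$, with equality for $m=1,2$. Also $V(I)=\delta$ and $V_*(I)\le\sqrt\delta$.

In case 3, let $\chi$ be the condition number. Then $\pi_j\ge\pi_i/\chi$ for all $i,j$, so $1-\pi_i+\bar\pi\ge1/\chi$. By (23), $s_m(\Theta)\ge\chi^{1-m}\ell^mV(\Theta)$. The bound $\pi_i\ge N/(p\chi)$ and concavity give
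$$\chi^{-1}N(p-N)/p\le\delta\le N(p-N)/p.$$

In each case the conclusion follows from Theorem 1(b) and (c). Finally,
$$\|S^+\|\ge\operatorname{tr}(S^+)^2/\operatorname{tr}S^+=(1+o_P(1))\,\ell,$$
and Theorem 1(a) gives the matching upper bound. ∎

### Proof of Theorem 3

For Gaussian data, $NS$ is a Wishart matrix with $N$ degrees of freedom. In an eigenbasis of $\Sigma$ containing $\theta$, we may write $NS=YY^\top$. The rows of $Y$ are $\sqrt{\lambda_i}\,g_i^\top$, with independent standard Gaussian vectors $g_i\in\mathbb R^N$.

Let $\lambda$ and $g$ correspond to $\theta$, and put $\pi=\lambda/(1+\lambda)$. Then $s_0(\Theta)=\pi$, $V=V(\Theta)=\pi(1-\pi)$ and $s_1(\Theta)=NV/\delta$.

Let $G=Y^\top Y$ and $G_0=G-\lambda gg^\top$. The matrix $G_0$ is independent of $g$. It is almost surely invertible because $\operatorname{rank}\Sigma>N$. With $Q_j=g^\top G_0^{-j}g$, the Sherman–Morrison formula gives
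$$\theta^\top SS^+\theta-\pi=\frac{V(Q_1-1)}{1+\pi(Q_1-1)},\qquad\frac{\theta^\top S^+\theta}{N}=\frac{\lambda Q_2}{(1+\lambda Q_1)^2}=\frac{VQ_2}{(1+\pi(Q_1-1))^2}.$$

**(a)** The event in question implies $|Q_1-1|\le2\eta$ and $Q_2\ge1/(8\delta)$. Condition on $G_0$, and put $\sigma^2=\operatorname{tr}G_0^{-2}$.

By Markov's inequality, $\mathbb P(Q_2\ge1/(8\delta))\le8\delta\sigma^2$. The Carbery–Wright inequality [CW] states that a nonzero quadratic polynomial $f$ of a Gaussian vector satisfies $\mathbb P(|f|\le a\|f\|_{L^2})\le C\sqrt a$. Since $\operatorname{Var}Q_1=2\sigma^2$, it gives $\mathbb P(|Q_1-1|\le2\eta)\le C\sqrt{\eta/\sigma}$.

The smaller of these two bounds is at most
$$C(\delta\sigma^2)^{1/5}(\eta/\sigma)^{2/5}=C(\eta\sqrt\delta)^{2/5}.$$

**(b)** Suppose the first two ratios tend to $1$. Let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $G_0^{-1}$. Interlacing gives
$$a_1\ge\|G^{-1}\|\ge\operatorname{tr}G^{-2}/\operatorname{tr}G^{-1},\qquad\sum_{j\ge2}a_j^2\le\operatorname{tr}G^{-2}.$$
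Since $s_1(I)^2/s_2(I)=\delta$,
$$\sum_{j\ge2}(a_j/a_1)^2\le\frac{(\operatorname{tr}G^{-1})^2}{\operatorname{tr}G^{-2}}=\delta(1+o_P(1))=O_P(1).$$

Let $\xi_j$ be the coordinates of $g$ in an eigenbasis of $G_0$. Then
$$\frac{\lambda\,\theta^\top S^+\theta}{N}=\frac{y+B}{(y+A)^2},$$
where
$$y=\xi_1^2,\qquad B=\sum_{j\ge2}\frac{a_j^2}{a_1^2}\xi_j^2,\qquad A=\frac1{\lambda a_1}+\sum_{j\ge2}\frac{a_j}{a_1}\xi_j^2.$$
Here $y\sim\chi_1^2$ is independent of $(A,B)$, and $B=O_P(1)$.

The logarithmic derivative of this expression in $y$ is
$$\frac{A-2B-y}{(y+A)(y+B)}.$$
It has constant sign and modulus at least $(2B+8)^{-2}$ on $[4,5]$ if $A\le2B+3$, and on $[1,2]$ otherwise.

Choose $B_0$ with $\mathbb P(B\le B_0)\ge\frac12$ along the sequence, and condition on $(A,B)$ with $B\le B_0$. On at least half of the relevant interval,
$$\big|\log\big(\theta^\top S^+\theta/s_1(\Theta)\big)\big|\ge\tfrac14(2B_0+8)^{-2}.$$
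The density of $y$ is bounded below on $[1,5]$. Hence the third ratio does not tend to $1$ in probability. ∎
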